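\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\eps}{\varepsilon}

\title{Attaining the Optimal Ratio for Fully Dynamic Bin Packing\\ with a Constant Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Fully Dynamic Bin Packing, items arrive and depart one at a time, and only a bounded number of items may change their bin after each update. No algorithm with a constant number of such moves has an asymptotic approximation ratio below $\alpha\approx 1.3871$. The best known algorithms come within $\eps$ of this value with $\mathcal{O}(1/\eps^2)$ moves per update.

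We remove $\eps$ from both bounds. We give a deterministic polynomial-time algorithm that moves an absolute constant number of items per update in the worst case and never uses more than $\alpha\cdot\OPT+8$ bins. Every moved item is counted, however small it is. Thus a single algorithm attains the lower bound, and no larger constant number of moves improves the ratio. The same holds for the Relaxed Online Bin Packing Problem, in which items never depart.
\end{abstract}

\section{Introduction}\label{sec:intro}

The classical \emph{Bin Packing Problem} asks to distribute items with sizes in $(0,1]$ among as few bins of capacity one as possible. When the items are jobs on machines or files on disks, the instance rarely stays fixed. New items appear, old ones disappear, and a good packing deteriorates unless some items are relocated. The \emph{Fully Dynamic Bin Packing Problem}~\cite{IL98} models this situation. An algorithm has to keep a valid packing under insertions and deletions, and it may repack only a little after each of them. Its quality is measured by the \emph{asymptotic approximation ratio} $\limsup_{x\to\infty}\sup_{\OPT=x}\ALG/\OPT$, where $\ALG$ and $\OPT$ are the numbers of bins in the algorithm's packing and in an optimal packing of the current items.

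Repacking can be charged by the total size of the moved items or by their number. We count their number, and we do not allow \emph{bundling}, that is, moving many small items for the price of one. Very small items are then practically immobile when a large item arrives, so they have to be arranged in advance for all large items that might come. Balogh, B\'ek\'esi, Galambos and Reinelt~\cite{BBGR08} used this to prove that, for every constant $k$, every deterministic algorithm with at most $k$ moves per step has an asymptotic approximation ratio of at least
\[
\alpha:=1-\frac{1}{W_{-1}(-2/e^3)+1}\approx 1.3871,
\]
even if no deletions occur. Here $W_{-1}$ is the lower real branch of the Lambert function.

Feldkord, Feldotto and Riechers~\cite{FFR17} and, independently, Gupta, Guruganesh, Kumar and Wajc~\cite{GGKW17} showed that this value can be approached. The algorithm of~\cite{FFR17} has ratio $(1+\eps)\alpha$ and makes $\mathcal{O}(1/\eps^2)$ moves per step. To our knowledge this trade-off has not been improved since. With a budget of $k$ moves it gives the ratio $\alpha+\mathcal{O}(1/\sqrt{k})$. It leaves open how many moves are really needed to get close to $\alpha$, and whether any finite budget reaches $\alpha$ itself.

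\subsection{Our Contribution}

We show that a fixed budget reaches $\alpha$, and that it does so with a constant additive term.

\begin{theorem}\label{thm:main}
There are an absolute constant $\kappa$ and a deterministic algorithm for the Fully Dynamic Bin Packing Problem that moves at most $\kappa$ items per insertion or deletion and satisfies
\[
\ALG\le \alpha\cdot\OPT+8
\]
after every step. Each step takes time polynomial in the length of the input read so far.
\end{theorem}

The factor $\alpha$ is optimal by~\cite{BBGR08}. The other two bounds are optimal up to the values of the constants. Some additive term is necessary, since otherwise any ratio below $3/2$ requires $\Omega(n)$ moves on instances with $n$ items~\cite{GGKW17}. Some moves are necessary, since otherwise deletions can leave a single tiny item in each bin. Gupta et al.~\cite{GGKW17} also proved that for the ratio $\alpha-\eps$, the product of the additive term and the amortized number of moves is $\Omega(\eps^4 n)$. Theorem~\ref{thm:main} shows that this product drops to a constant exactly at $\alpha$.

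Our constant $\kappa$ is large: the crude count below gives $\kappa<4\cdot10^5$. We have not tried to optimize it, and we do not determine the smallest number of moves for which the theorem holds. The proof of the theorem is self-contained.

\subsection{Related Work}

We first recall the models without repacking. For the \emph{Online Bin Packing Problem}, which has only insertions, Balogh et al.\ proved that the optimal ratio lies between $1.54278$ and $1.57829$~\cite{BBDEL21,BBDEL18}. A recent preprint reports a slightly smaller upper bound~\cite{Martin26}. \emph{Dynamic Bin Packing}~\cite{CGJ83} adds departures and compares the peak numbers of bins.

The \emph{Relaxed Online Bin Packing Problem} of Gambosi et al.~\cite{GPT00} allows repacking but no departures. For this problem, Balogh et al.~\cite{BBGR14} obtained the ratio $3/2+\eps$ with $\mathcal{O}(1/\eps)$ moves and no bundling. In the fully dynamic setting with bundling, Ivkovi\'c and Lloyd~\cite{IL98} achieved $5/4$, and the simpler \emph{Myopic Packing} algorithm of Ivkovi\'c~\cite{Ivk96} achieves $4/3$. If repacking is charged by size, the ratio $1+\eps$ is possible, as shown by Epstein and Levin~\cite{EL09} for insertions and by Berndt et al.~\cite{BJK15} for insertions and deletions.

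In our model, the first lower bound was $4/3$~\cite{IL96}, later raised to $\alpha$~\cite{BBGR08}. The works closest to ours are~\cite{FFR17} and~\cite{GGKW17}, which were published jointly as~\cite{joint18}. The algorithms in~\cite{GGKW17} have ratio $\alpha+\eps$ and make $\mathcal{O}(1/\eps^2)$ moves in the amortized sense or $\tilde{\mathcal{O}}(1/\eps^4)$ moves in the worst case. We take the overall plan from these papers: pack the small items to the heights suggested by the lower bound, pack the large items separately, and combine the two packings.

Several other ingredients also have predecessors. The types of our sets of large items, and the idea of forming them in order of priority, come from Myopic Packing. Dynamic matchings without augmenting paths of length at most three were studied by Neiman and Solomon~\cite{NS16}, and Lemma~\ref{lem:matching} is their argument in the simple case of vertex updates. Arranging geometric size classes along a line, so that small items displace only larger ones, is known from storage reallocation~\cite{BFKS09,BFFFG14}. Our numbering of cells in Section~\ref{sec:minor} is Adams's method of apportionment~\cite{BY82}.

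\subsection{Model}

The instance is initially empty, and every step inserts or deletes one item $a$ with $\size(a)\in(0,1]$. For a set $X$ of items, $\size(X)$ is the sum of their sizes, and $X$ is \emph{feasible} if $\size(X)\le1$. After each step the algorithm assigns the current items to bins so that every bin holds a feasible set. Bins have fixed identities, and $\ALG$ counts the nonempty ones. A \emph{move} is an item that is present before and after a step and whose bin differs in the two packings. For the statement about running time, sizes are rational numbers given in binary.

We write $\beta:=\alpha-1$ and $\rho:=-\frac12W_{-1}(-2/e^3)\approx1.7915$. The definition of the Lambert function gives $\ln\rho=2\rho-3$, and $\beta=1/(2\rho-1)$. Hence
\begin{equation}\label{eq:constants}
2\beta\rho=\alpha,\qquad 1+\tfrac12\ln\rho=\frac1{2\beta},\qquad \frac{11}8<\alpha<1.388 .
\end{equation}
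These are the only facts about $\alpha$ that we use.

\section{Algorithmic Approach}\label{sec:approach}

Fix $\delta:=2^{-10}$. An item is \emph{minor} if its size is at most $\delta$, \emph{medium} if its size is in $(\delta,1/4]$, and \emph{major} otherwise. We write $W$ for the current total size of the minor items. The next three sections treat the minor items, the major items and their combination.

The lower bound dictates how minor items must be arranged. Suppose that very small items are followed by $W/y$ items of size $1-y$ for some $y<1/2$, so that $\OPT\approx W/y$. The algorithm needs a bin for each large item, and another bin for each bin that the small items fill above height $y$. The ratio $\alpha$ therefore permits only $\beta W/y$ bins of the latter kind, and only $\alpha W$ bins for the small items alone. The number $\alpha$ is the smallest one for which these conditions leave room for the volume $W$. In particular, we cannot afford a finite set of filling heights or a fixed fraction of buffer bins.

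We give every bin its own target height, and we let all targets grow with $W$. The minor items are divided into levels by size. The smallest items get the space that becomes available first, the next level gets the space that follows, and so on. An update shifts the space of all levels with larger items. Those levels react rarely, and a fixed schedule lets each change of a level affect only one of them.

Since items are indivisible, this wastes space for a constant number of items per bin. We compensate by withholding the $\Theta(W+1)$ largest minor items, which we call \emph{loose}. Their volume covers the whole waste, so the remaining minor items form sets, called \emph{cores}, that stay below the target heights. There are only constantly many loose items per bin on average, so we can afford to move them individually.

The major items are grouped into \emph{blocks} of at most three items, and blocks are then matched with cores. A maximum matching could change along a long path in every step. We exclude only augmenting paths of length one and three. The matching may then be smaller than a maximum one, but this requires blocks of different sizes, for which the optimum is larger than in the lower bound. The analysis shows that this gain always covers the loss.

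Finally, the medium and loose items are placed into the gaps. If they all fit, they cost nothing. Otherwise all bins but one are about three quarters full, which suffices because $\alpha>4/3$.

\section{Packing Minor Items along a Growing Profile}\label{sec:minor}

In this section we split the minor items into loose items and cores $C_1,C_2,\ldots$, of which finitely many are nonempty. Each core $C_i$ has a bin reserved for it, which we call \emph{column} $i$.

Order the minor items by size, breaking ties by arrival time. The $\lceil32(W+3)\rceil$ largest ones are \emph{loose}; if there are fewer minor items, all of them are loose. The others are \emph{core items}. An update changes the number of loose items by zero or one, in the direction of the update. Apart from the updated item, at most one item therefore changes its status. So the set of core items undergoes at most two \emph{operations} per step, each of which inserts or deletes one item. We carry them out one after the other.

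\paragraph*{Choice of the Profile}
Fix integers $m_0\le m_1\le\cdots$ with $m_p\ge p$ and $\rho p-2<m_p\le\rho p$. One choice is $m_p=\lfloor\rho p\rfloor$; the freedom is only used to compute with approximations of $\rho$. For $p\ge0$ and $i\ge1$ let
\[
g^p_i:=\begin{cases}1&\text{if }i\le p,\\ p/(2i)&\text{if }p<i\le m_p,\\ 0&\text{if }i>m_p,\end{cases}
\qquad\qquad G_p:=\sum_i g^p_i .
\]
Then $g^p_i\le g^{p+1}_i$, $G_0=0$ and $G_{p+1}\ge G_p+1/2$. For $v\in[G_p,G_{p+1}]$, the \emph{profile} $h(v)=(h_1(v),h_2(v),\ldots)$ is the convex combination of $g^p$ and $g^{p+1}$ whose entries sum to $v$. Each $h_i$ is continuous and nondecreasing, with $h_i(0)=0$ and $h_i(G_i)=1$.

\paragraph*{Levels and Windows}
For $j\ge5$ let $s_j:=4^{-j}$, so that $s_5=\delta$. \emph{Level} $j$ consists of the core items with size in $(s_j/4,s_j]$. Let $V_j$ be their total size and let $V_{\ge j}:=\sum_{k\ge j}V_k$.

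Level $j$ should use the space that the profile gains between the volumes $V_{\ge j+1}$ and $V_{\ge j}$, up to a small correction. It works with an estimate of $V_{\ge j+1}$. For all $k>j$ it keeps a copy $V_{j,k}$ of $V_k$, initially zero, and its \emph{estimate} is $E_j:=\sum_{k>j}V_{j,k}$. Copies are refreshed in the pattern of a binary counter. In the $\nu$-th operation on level $k$, write $\nu$ as $2^{d-1}$ times an odd number. If $k-d\ge5$, set $V_{k-d,k}$ to the new value of $V_k$.

For level $j$, we cut each column into \emph{cells} of height $s_j$. These are the pairs $(i,y)$ with $i\ge1$ and $y\in\{0,s_j,2s_j,\ldots,1-s_j\}$. The cell $(i,y)$ is \emph{open at volume $v$} if $h_i(v)>y$. Equivalently, $v$ exceeds its \emph{threshold} $\max\{u:h_i(u)\le y\}$. We number the cells of level $j$ with $1,2,\ldots$ by increasing threshold, breaking ties by $i$. This numbering does not depend on the input. The cells that are open at volume $v$ are exactly those with numbers up to
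\[
N_j(v):=\sum_i\lceil h_i(v)/s_j\rceil .
\]
The \emph{window} of level $j$ consists of the cells whose numbers lie in $(\ell_j,r_j]$, where
\[
\ell_j:=\frac{E_j}{s_j}+4(E_j+3),\qquad r_j:=\frac{E_j+V_j}{s_j}+7.5\,(E_j+V_j+3).
\]
Let $n_{ij}$ be the number of these cells in column $i$. The \emph{allowance} of level $j$ in column $i$ is $q_{ij}:=\max\{n_{ij}-1,0\}\cdot s_j$. The algorithm maintains the following invariant:
\begin{equation}\label{eq:invariant}
\text{for all $i$ and $j$, the items of level $j$ in $C_i$ have total size at most $q_{ij}$.}
\end{equation}

\noindent\textbf{Insertion:} To insert a core item of level $k$, proceed as follows.
\begin{compactenum}
\item Update $V_k$ and refresh the scheduled copy, if any. This determines the new allowances.
\item While some pair $i,j$ violates~\eqref{eq:invariant}, take an item of level $j$ out of $C_i$.
\item Place the items that were taken out, and the new item, one at a time. An item of level $j$ goes to a core $C_i$ whose items of level $j$ have total size at most $q_{ij}-s_j$.
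\end{compactenum}

\medskip
\noindent\textbf{Deletion:} Remove the item from its core and perform the same three steps, without a new item.

\paragraph*{Analysis}
We show that the last step always finds a core, and that the cores stay below the profile. The proofs of the lemmas are given in Appendix~\ref{app:minor}. We start with the shape of the profile and the accuracy of the estimates.

\begin{restatable}{lemma}{lemProfile}\label{lem:profile}
Let $v\ge0$ and $0<y\le1/2$. Then $h_i(v)=0$ for $i>\alpha(v+3)$, and $h_i(v)<y$ for $i>\beta(v+3)/y$.
\end{restatable}

\begin{restatable}{lemma}{lemEstimate}\label{lem:estimate}
Initially and after step~1 of every operation, $|E_j-V_{\ge j+1}|\le s_j$ for all $j$. An operation on level $k$ changes at most one estimate $E_j$. This estimate has $j<k$ and changes by at most $s_j/2$.
\end{restatable}

For the analysis only, define $T_j:=V_{\ge j}+8s_j(V_{\ge j}+3)$, and note that $T_{j+1}\le T_j$. The next lemma says that level $j$ fits into the space that the profile gains between $T_{j+1}$ and $T_j$.

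\begin{restatable}{lemma}{lemWindow}\label{lem:window}
Initially and after step~1 of every operation, the following holds for every level $j$.
\begin{compactenum}[(a)]
\item For all $i$ we have $q_{ij}\le h_i(T_j)-h_i(T_{j+1})$, and $n_{ij}=0$ if $i>1.4\,(V_{\ge j}+3)$.
\item If items of total size at most $V_j$ are distributed among the columns in any way, some column $i$ receives a total size of at most $q_{ij}-s_j$.
\end{compactenum}
\end{restatable}

By part (b), the procedures are well defined and restore~\eqref{eq:invariant}. Part (a) and the choice of the loose items give the main result of this section.

\begin{restatable}{lemma}{lemCores}\label{lem:cores}
After every step, $\size(C_i)\le h_i(W)\le1$ for all $i$. In particular, at most $\alpha(W+3)$ cores are nonempty, and for $0<y\le1/2$ at most $\beta(W+3)/y$ cores have size at least $y$.
\end{restatable}

\begin{restatable}{lemma}{lemMinorMoves}\label{lem:minormoves}
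The insertion or deletion of a minor item changes at most $32$ cores and changes the set of loose items by at most two items. At most $25$ other items change their core or their status.
\end{restatable}

\section{Grouping Major Items into Blocks}\label{sec:major}

A major item is a $B$ item if its size is in $(1/2,1]$, an $L$ item if it is in $(1/3,1/2]$, and an $S$ item if it is in $(1/4,1/3]$. We name the type of a set by listing its items. For instance, a set of type $LLS$ has two $L$ items and one $S$ item.

Call a matching in a graph \emph{saturated} if it has no augmenting path of length one or three. That is, no two free vertices are adjacent, and there is no path $u,a,b,v$ in which $u$ and $v$ are free and $ab$ is a matching edge. We use saturated matchings here and again in Section~\ref{sec:combine}. The proofs for this section are given in Appendix~\ref{app:major}.

\begin{restatable}{lemma}{lemMatching}\label{lem:matching}
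Let an initially empty graph change by insertions and deletions of single vertices together with their edges. One can maintain a saturated matching such that each update removes at most two matching edges, adds at most two, and changes the set of free vertices by one vertex.
\end{restatable}

The algorithm maintains the following three families, in this order.
\begin{compactenum}
\item A saturated matching in the graph on the major items whose edges are the feasible sets of type $BL$. Let $R_1$ be the set of free items.
\item An inclusion-maximal family of disjoint feasible subsets of $R_1$ of the types $BS$ and $LLS$. Let $R_2$ be the set of items of $R_1$ that it does not cover.
\item An inclusion-maximal family of disjoint subsets of $R_2$ of the types $LL$ and $SSS$. Such sets are always feasible.
\end{compactenum}
The members of these families are \emph{blocks}, and every uncovered $B$ item is a block of type $B$ by itself. At most one $L$ item and two $S$ items remain, which we call \emph{strays}. Blocks of the types $B$ and $LL$ are \emph{light}, and all other blocks are \emph{heavy}. The \emph{gap} of a block $X$ is $1-\size(X)$. Every gap is smaller than $1/2$.

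\paragraph*{Properties of the Algorithm}
To compare the blocks with an optimal packing, we give each item $a$ a price $\pi(a)$ that depends on its block. Prices are used only in the analysis.
\begin{center}
\begin{tabular}{llc}
Block & Prices of its items & Total\\\hline
$B$ & $1$ & $1$\\
$LL$ & $1/2,\ 1/2$ & $1$\\
$BL$, if the $B$ item fits with some $L$ item of $R_1$ & $1/2,\ 1/4$ & $3/4$\\
$BL$, otherwise & $3/4,\ 0$ & $3/4$\\
$BS$ & $3/4,\ 0$ & $3/4$\\
$SSS$ & $1/4,\ 1/4,\ 1/4$ & $3/4$\\
$LLS$ & $1/4,\ 1/4,\ 0$ & $1/2$
\end{tabular}
\end{center}
Items outside the blocks have price zero. We write $\pi(X)$ for the total price of a set $X$.

\begin{restatable}{lemma}{lemPrices}\label{lem:prices}
Every feasible set $X$ of current items satisfies $\pi(X)\le1$.
\end{restatable}

Both the total size and the total price are thus lower bounds on $\OPT$. For $\lambda\in[2\beta,\alpha]$ we combine them into the \emph{weight}
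\[
w_\lambda(X):=\lambda\cdot\size(X)+(\alpha-\lambda)\cdot\pi(X).
\]

\begin{restatable}{lemma}{lemWeights}\label{lem:weights}
For every $\lambda\in[2\beta,\alpha]$ the following holds.
\begin{compactenum}[(a)]
\item $\lambda W+\sum_{X}w_\lambda(X)\le\alpha\cdot\OPT$, where $X$ ranges over all blocks.
\item A light block with gap $f$ has weight $\alpha-\lambda f$, and a heavy block has weight at least $1$.
\item Every block has weight at least $\alpha-\lambda/2$.
\end{compactenum}
\end{restatable}

\begin{restatable}{lemma}{lemMajorMoves}\label{lem:majormoves}
The three families can be maintained such that the insertion or deletion of a major item creates or destroys at most $35$ blocks and strays in total.
\end{restatable}

\section{Combining Cores, Blocks and Fillers}\label{sec:combine}

Consider the bipartite graph whose vertices are the nonempty cores and the blocks, where a core and a block are adjacent if their union is feasible. We maintain a saturated matching in this graph by Lemma~\ref{lem:matching}. A change in the contents of a core is treated as the deletion of its old vertex and the insertion of a new one.

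A \emph{frame} is a matched pair, a free core, a free block, or a stray. Each frame gets a bin of its own. A frame that contains $C_i$ always uses column $i$, so core items do not move when their core is matched differently. All other bins are taken from a separate supply.

The medium and the loose items are called \emph{fillers}. The \emph{rounded size} of a filler $a$ is $\max\{\size(a),\delta\}$, which lies in $[\delta,1/4]$. Fillers are stored in the bins of frames and in \emph{overflow bins}, which hold only fillers and are kept on a stack. An overflow bin is discarded as soon as it is empty. The \emph{load} of a bin is the size of its frame, if it has one, plus the rounded sizes of its fillers. A used bin is \emph{low} if its load is at most $3/4$. We keep all loads at most one and maintain the following invariant:
\begin{equation}\label{eq:filler}
\text{if the stack is nonempty, then no bin other than its top bin is low.}
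\end{equation}
To \emph{refill} a bin, we move fillers into it from the top bin of the stack. We stop as soon as the bin is no longer low, the stack is empty, or the bin is itself the top bin.

In each step we first compute the new frames and the new set of fillers. We then apply the resulting changes one at a time, removals before additions.

\medskip
\noindent\textbf{A change in the set of fillers:} A new filler is put into a low bin. If there is none, it is put into a new overflow bin on top of the stack. When a filler is removed, its bin is refilled unless it has been discarded.

\medskip
\noindent\textbf{A change in the set of frames:} When a frame is destroyed, its bin is emptied and its fillers are added again like new fillers. When a frame is created, it is put into its bin, and this bin is refilled.

\medskip
Every filler fits into every low bin, so these rules keep all loads at most one. Each of them preserves~\eqref{eq:filler}.

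\paragraph*{Analysis}
The first three lemmas are proved in Appendix~\ref{app:combine}.

\begin{restatable}{lemma}{lemMoves}\label{lem:moves}
The algorithm makes fewer than $4\cdot10^5$ moves per insertion or deletion.
\end{restatable}

\begin{restatable}{lemma}{lemTime}\label{lem:time}
For a suitable choice of the integers $m_p$, each step takes time polynomial in the length of the input read so far.
\end{restatable}

\begin{restatable}{lemma}{lemOverflow}\label{lem:overflow}
If there is an overflow bin, then $\ALG\le\frac{11}{8}\OPT+2$.
\end{restatable}

If there is no overflow bin, $\ALG$ is the number of frames. It remains to bound this number.

\begin{lemma}\label{lem:frames}
After every step, the number of frames is at most $\alpha\cdot\OPT+3\alpha+3$.
\end{lemma}

\begin{proof}
Let $Z:=W+3$. Let $c$ be the number of nonempty cores, $U$ the number of free light blocks and $H$ the number of free heavy blocks. Apart from at most three strays, there are $c+U+H$ frames. Define
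\[
\Phi(\lambda):=\lambda Z+\sum_{X\text{ block}}w_\lambda(X).
\]
By Lemma~\ref{lem:weights}(a), $\Phi(\lambda)\le\alpha\cdot\OPT+3\alpha$. It therefore suffices to find $\lambda\in[2\beta,\alpha]$ with
\begin{equation}\label{eq:goal}
\Phi(\lambda)\ge c+U+H .
\end{equation}

Suppose first that every free light block has a gap of at most $\beta/\alpha$. For $\lambda=\alpha$, all free blocks then have weight at least one by Lemma~\ref{lem:weights}(b). Since $c\le\alpha Z$ by Lemma~\ref{lem:cores}, we obtain~\eqref{eq:goal}.

From now on, let $x>\beta/\alpha$ be the largest gap of a free light block, and let $X^*$ be a block that attains it. Let $z$ be the minimum of $1/2$ and the sizes of all free cores. No free core fits with $X^*$, so
\[
\beta/\alpha<x<z\le1/2 .
\]
Let $c_1$, $c_2$ and $c_3$ be the numbers of cores with size in $[z,1]$, $(x,z)$ and $(0,x]$, respectively. By Lemma~\ref{lem:cores},
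\begin{equation}\label{eq:counts}
c_1\le\frac{\beta Z}{z},\qquad c_1+c_2\le\frac{\beta Z}{x},\qquad c=c_1+c_2+c_3\le\alpha Z .
\end{equation}
By the choice of $z$, all cores counted by $c_2$ or $c_3$ are matched.

We claim that a block $X$ that is matched with a core $C$ of size at most $x$ has a gap smaller than $z$. For $z=1/2$ this holds for every block. Otherwise there is a free core $C'$ of size $z$. If the gap of $X$ were at least $z$, then $X^*,C,X,C'$ would be an augmenting path of length three. This proves the claim. We now distinguish two cases according to the number of free light blocks.

\medskip
\noindent\emph{Case 1: $U\le\alpha Z$.} We choose $\lambda=\alpha$ and apply Lemma~\ref{lem:weights}. Each of the at least $c-c_1$ matched blocks has weight at least $\alpha/2$. Each free light block has weight at least $\alpha-\alpha x=1-(\alpha x-\beta)$, and each free heavy block has weight at least one. Hence
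\[
\Phi(\alpha)-(c+U+H)\ \ge\ (\alpha Z-c)+\frac\alpha2(c-c_1)-(\alpha x-\beta)\,U .
\]
Using~\eqref{eq:counts}, $\alpha/2\le1$ and $x<z\le1/2$, we get
\[
(\alpha Z-c)+\frac\alpha2(c-c_1)\ \ge\ \frac\alpha2(\alpha Z-c_1)\ \ge\ \frac{\alpha Z}{2z}(\alpha z-\beta)\ \ge\ \alpha Z(\alpha x-\beta)\ \ge\ (\alpha x-\beta)\,U .
\]
This proves~\eqref{eq:goal}.

\medskip
\noindent\emph{Case 2: $U>\alpha Z$.} We choose $\lambda=\beta/z$, which lies in $[2\beta,\alpha]$, and put $\eta:=\lambda/2-\beta$. Since $\alpha\ge4/3$,
\begin{equation}\label{eq:eta}
0\le\eta\le1-\alpha/2\le\beta<\alpha x .
\end{equation}
By Lemma~\ref{lem:weights}, every block has weight at least $1-\eta$, and a light block with gap $f$ has weight $1+\lambda(z-f)$. By the claim, the partners of the cores counted by $c_3$ have weight at least one. Each free light block has weight at least $1+\lambda(z-x)$. Hence
\[
\Phi(\lambda)\ \ge\ \lambda Z+(1-\eta)c_2+c_3+H+U+\lambda(z-x)\,U .
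\]
On the other hand, \eqref{eq:counts} and~\eqref{eq:eta} give
\begin{align*}
c_1+\eta c_2=(1-\eta)c_1+\eta(c_1+c_2)
&\le(1-\eta)\lambda Z+\eta\lambda Z\,\frac zx\\
&=\lambda Z+\lambda(z-x)\,\frac{\eta Z}{x}\ \le\ \lambda Z+\lambda(z-x)\,U .
\end{align*}
Together, the two estimates yield $\Phi(\lambda)\ge c_1+c_2+c_3+H+U$, which is~\eqref{eq:goal}.
\end{proof}

Since $11/8<\alpha$ and $3\alpha+3<8$, Lemmas~\ref{lem:overflow} and~\ref{lem:frames} show that $\ALG\le\alpha\cdot\OPT+8$ after every step. Together with Lemmas~\ref{lem:moves} and~\ref{lem:time}, this proves Theorem~\ref{thm:main}.

The algorithm applies in particular to inputs without deletions, and the lower bound of~\cite{BBGR08} already holds for such inputs. We obtain the exact ratio for every sufficiently large budget.

\begin{corollary}\label{cor:relaxed}
For every constant $k\ge\kappa$, the best asymptotic approximation ratio of a deterministic algorithm with at most $k$ moves per step is exactly $\alpha$, both for the Fully Dynamic Bin Packing Problem and for the Relaxed Online Bin Packing Problem. It is attained by the algorithm of Theorem~\ref{thm:main}.
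\end{corollary}

\appendix

\section{Proofs from Section~\ref{sec:minor}}\label{app:minor}

\lemProfile*
\begin{proof}[Proof of Lemma~\ref{lem:profile}]
We first show that $G_p\ge p/(2\beta)-3/2$. This is clear for $p=0$. For $p\ge1$, let $\varphi(t)$ be $1$ on $(0,p]$, $p/(2t)$ on $(p,\rho p]$, and $0$ for $t>\rho p$. This function is nonincreasing, and its integral is $p(1+\frac12\ln\rho)=p/(2\beta)$ by~\eqref{eq:constants}. Hence
\[
\sum_{i\ge1}\varphi(i)\ge\int_1^\infty\varphi(t)\,dt=\frac p{2\beta}-1 .
\]
Since $m_p>\rho p-2$ and $m_p\ge p$, we have $g^p_i=\varphi(i)$ for all but at most one index $i$, and that index has $\varphi(i)\le1/2$. The bound on $G_p$ follows.

Now let $G_p\le v\le G_{p+1}$. Then $h_i(v)\le g^{p+1}_i$ for all $i$. As $3\beta\ge1$,
\[
p+1\le2\beta(v+3/2)+1\le2\beta(v+3).
\]
If $g^{p+1}_i>0$, then $i\le\rho(p+1)\le\alpha(v+3)$ by~\eqref{eq:constants}. If $g^{p+1}_i\ge y$, then $i\le p+1$ or $(p+1)/(2i)\ge y$. Because $y\le1/2$, both cases give $i\le(p+1)/(2y)\le\beta(v+3)/y$.
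\end{proof}

\lemEstimate*
\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Fix $j\ge5$ and $k=j+d$ with $d\ge1$. The copy $V_{j,k}$ is correct initially. It is refreshed in the operations on level $k$ with the numbers $2^{d-1},3\cdot2^{d-1},5\cdot2^{d-1},\ldots$, and each operation on level $k$ changes $V_k$ by at most $s_k$. So at all times, including the moment just before a refresh,
\[
|V_{j,k}-V_k|\le2^ds_k=2^{-d}s_j .
\]
Summing over $d\ge1$ gives the first statement. An operation refreshes at most one copy $V_{j,k}$, and by the same inequality this changes $E_j$ by at most $2^{-d}s_j\le s_j/2$.
\end{proof}

\lemWindow*
\begin{proof}[Proof of Lemma~\ref{lem:window}]
Write $Z_j:=V_{\ge j}+3$, so that $Z_j\ge3$. By~\eqref{eq:constants},
\[
\alpha(T_j+3)=\alpha(1+8s_j)Z_j\le1.388\cdot\tfrac{129}{128}\,Z_j\le1.4\,Z_j .
\]
By Lemma~\ref{lem:profile}, $h_i(T_j)=0$ for $i>1.4\,Z_j$. The same holds with $j+1$ in place of $j$.

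(a) We have $T_{j+1}/s_j=V_{\ge j+1}/s_j+2Z_{j+1}$. In $N_j(T_{j+1})$, each of at most $1.4\,Z_{j+1}$ positive terms is rounded up by less than one. With Lemma~\ref{lem:estimate} and $0.6\,Z_{j+1}\ge1.8$ we get
\[
N_j(T_{j+1})\le\frac{V_{\ge j+1}}{s_j}+3.4\,Z_{j+1}\le\frac{V_{\ge j+1}}{s_j}+4Z_{j+1}-1-4\delta\le\ell_j .
\]
Lemma~\ref{lem:estimate} also gives $|E_j+V_j-V_{\ge j}|\le s_j$. With $0.5\,Z_j\ge1.5$ we get
\[
r_j\le\frac{V_{\ge j}}{s_j}+7.5\,Z_j+1+7.5\,\delta\le\frac{V_{\ge j}}{s_j}+8Z_j=\frac{T_j}{s_j}\le N_j(T_j).
\]
So every cell of the window is open at volume $T_j$ but not at volume $T_{j+1}$. It follows that $n_{ij}=0$ for $i>1.4\,Z_j$, and that
\[
n_{ij}\le\left\lceil\frac{h_i(T_j)}{s_j}\right\rceil-\left\lceil\frac{h_i(T_{j+1})}{s_j}\right\rceil\le\frac{h_i(T_j)-h_i(T_{j+1})}{s_j}+1 .
\]
Since $h_i(T_j)\ge h_i(T_{j+1})$, the bound on $q_{ij}$ follows.

(b) We have $r_j-\ell_j\ge V_j/s_j+3.5\,(E_j+V_j+3)$. With Lemma~\ref{lem:estimate} and $0.7\,Z_j\ge2.1$, the number of cells in the window is
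\[
\sum_in_{ij}\ge r_j-\ell_j-1\ge\frac{V_j}{s_j}+3.5\,Z_j-3.5\,\delta-1\ge\frac{V_j}{s_j}+2.8\,Z_j .
\]
At least one and at most $1.4\,Z_j$ columns have $n_{ij}\ge1$. Suppose that each of them receives more than $q_{ij}-s_j=(n_{ij}-2)s_j$. Then the total size exceeds $s_j(\sum_in_{ij}-2.8\,Z_j)\ge V_j$, a contradiction.
\end{proof}

\lemCores*
\begin{proof}[Proof of Lemma~\ref{lem:cores}]
We may assume that there is a core item. Let $\sigma$ be the largest size of a core item and let $j$ be its level, so that $s_j<4\sigma$. The core items have total size $V_{\ge j}$. There are at least $32(W+3)$ loose items, each of size at least $\sigma$. Therefore
\[
W\ge V_{\ge j}+32(W+3)\sigma\ge V_{\ge j}+8s_j(V_{\ge j}+3)=T_j .
\]
Let $J$ be the largest index of a nonempty level. By~\eqref{eq:invariant} and Lemma~\ref{lem:window}(a),
\[
\size(C_i)\le\sum_{k=j}^Jq_{ik}\le\sum_{k=j}^J\bigl(h_i(T_k)-h_i(T_{k+1})\bigr)\le h_i(T_j)\le h_i(W).
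\]
The remaining statements follow from Lemma~\ref{lem:profile}.
\end{proof}

\lemMinorMoves*
\begin{proof}[Proof of Lemma~\ref{lem:minormoves}]
Consider an operation on level $k$. It leaves $\ell_k$ unchanged and changes $r_k$ by at most $1+7.5\,\delta<2$. So at most two cells leave the window of level $k$. By Lemma~\ref{lem:estimate}, at most one other window changes, say that of level $j$. Its ends $\ell_j$ and $r_j$ move in the same direction, each by at most $(1+7.5\,\delta)/2<1$. So at most one cell leaves this window.

A cell that leaves the window of some level $j'$ lowers one allowance by at most $s_{j'}$. The items of that level are larger than $s_{j'}/4$, so this causes at most four of them to be taken out. In total, at most $12$ items are taken out of at most three cores. They are placed into at most $12$ cores, and one more core gains or loses the item of the operation. Thus an operation changes at most $16$ cores. A step consists of at most two operations, and besides the updated item at most one item changes its status. The bounds follow.
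\end{proof}

\section{Proofs from Section~\ref{sec:major}}\label{app:major}

\lemMatching*
\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let the matching be saturated and let $F$ be its set of free vertices. No two vertices of $F$ are adjacent. We insert a new vertex $v$ by the first rule that applies.
\begin{compactenum}
\item If $v$ has a neighbor $u\in F$, add the edge $vu$.
\item If there is a path $v,a,b,u$ with a matching edge $ab$ and $u\in F$, replace $ab$ by $va$ and $bu$.
\item Otherwise leave $v$ free.
\end{compactenum}
Under the third rule, a new augmenting path of length one or three would have to end in $v$, and there is none.

Under the first two rules, the new set of free vertices is $F\setminus\{u\}$, so it contains no edge. Both ends of the middle edge of an augmenting path of length three would have a neighbor in $F$. This edge cannot be an old matching edge, because the path would then have existed before. It cannot be $vu$ or $bu$, because $u$ has no neighbor in $F$. It cannot be $va$, because under the second rule $v$ has no neighbor in $F$. Hence the new matching is saturated.

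Deleting a free vertex keeps the matching saturated. To delete a vertex that is matched with $v'$, we remove both vertices and their matching edge. This keeps the matching saturated and does not change $F$. We then insert $v'$ as above. In every case, at most two matching edges are removed, at most two are added, and the set of free vertices gains or loses one vertex.
\end{proof}

\lemPrices*
\begin{proof}[Proof of Lemma~\ref{lem:prices}]
We discard all items of price zero from $X$. The remaining items are major. Those that are not $B$ items have price $1/4$, except for the items of $LL$ blocks, which have price $1/2$. Every remaining $S$ item belongs to an $SSS$ block. The items of $B$, $LL$ and $SSS$ blocks lie in $R_2\subseteq R_1$.

Suppose that $X$ contains no $B$ item. It has at most three items, so $\pi(X)>1$ requires three items of which two come from $LL$ blocks. Three $L$ items are not feasible, so the third one is an $S$ item from an $SSS$ block. Then $X$ is a feasible subset of $R_2$ of type $LLS$. This contradicts the maximality of the second family.

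Now suppose that $X$ contains a $B$ item $b$. Then it contains at most one further item $a$, and we may assume that $a$ exists. We have $\pi(a)\le1/2$, so the case $\pi(b)=1/2$ is clear. Two cases remain.
\begin{compactenum}
\item Let $\pi(b)=3/4$. Then $b$ fits with no $L$ item of $R_1$. In a $BL$ block this holds by the definition of the prices. In a $BS$ block it holds because $b$ is free in the saturated matching. So $a$ does not belong to an $LL$ block, and $\pi(a)=1/4$.
\item Let $\pi(b)=1$, so that $b\in R_2$. By the maximality of the second family, $a$ is not an $S$ item. As $b$ is free in the saturated matching, $a$ is not an $L$ item of $R_1$. So $a$ belongs to a $BL$ block $\{b',a\}$. Since $\pi(a)>0$, the item $b'$ fits with an $L$ item $a'\in R_1$. Then $b,a,b',a'$ is an augmenting path of length three, which is impossible.\qedhere
\end{compactenum}
\end{proof}

\lemWeights*
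\begin{proof}[Proof of Lemma~\ref{lem:weights}]
(a) By Lemma~\ref{lem:prices}, each bin of an optimal packing has weight at most $\lambda+(\alpha-\lambda)=\alpha$. The weights of items are nonnegative, and the minor items have total weight $\lambda W$.

(b) A light block has price one, so its weight is $\lambda(1-f)+\alpha-\lambda=\alpha-\lambda f$. A block of type $BL$, $BS$ or $SSS$ has size and price at least $3/4$, so its weight is at least $3\alpha/4>1$. A block of type $LLS$ has size at least $11/12$ and price $1/2$. Since $\alpha\ge11/8$ and $\lambda\ge2\beta\ge3/4$, its weight is at least
\[
\frac{11}{12}\lambda+\frac{\alpha-\lambda}2=\frac\alpha2+\frac5{12}\lambda\ge\frac{11}{16}+\frac5{16}=1 .
\]

(c) This follows from (b), because every gap is smaller than $1/2$ and $\alpha-\lambda/2\le\alpha-\beta=1$.
\end{proof}

\lemMajorMoves*
\begin{proof}[Proof of Lemma~\ref{lem:majormoves}]
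We maintain the first family by Lemma~\ref{lem:matching}. An update creates or destroys at most four of its members and changes $R_1$ by one item.

The other two families are maintained greedily as their ground sets change. When an item joins the ground set, we add a set of an admissible type that consists of this item and uncovered items, if there is such a feasible set. When a covered item leaves, we destroy its set and let the at most two other items of that set join again, one after the other. This preserves maximality. One change of the ground set creates or destroys at most three sets and changes the set of uncovered items by at most four items.

So at most three members of the second family are created or destroyed, and $R_2$ changes by at most four items. These cause at most $12$ changes in the third family and at most $16$ changes among the blocks of type $B$ and the strays. The total is at most $4+3+12+16=35$.
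\end{proof}

\section{Proofs from Section~\ref{sec:combine}}\label{app:combine}

\lemMoves*
\begin{proof}[Proof of Lemma~\ref{lem:moves}]
By Lemmas~\ref{lem:minormoves} and~\ref{lem:majormoves}, a step causes at most $64$ vertex updates in the graph of cores and blocks and changes of strays together. By Lemma~\ref{lem:matching}, each of them creates or destroys at most five frames. So at most $320$ frames are created or destroyed. The set of fillers changes by at most two items.

A bin holds at most $1/\delta=1024$ fillers, and a refill moves at most $3/(4\delta)+1=769$ of them. Hence creating or destroying a frame moves at most $1024$ fillers and three major items. Adding or removing a filler moves at most $769$ other items. A core item moves only if it changes its core or its status, which happens to at most $25$ items. The number of moves is therefore at most $320\cdot1027+2\cdot769+25<4\cdot10^5$.
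\end{proof}

\lemTime*
\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $m_0:=0$. For $p\ge1$, use the equation $\ln\rho=2\rho-3$ to compute a rational number $\rho_p\in(\rho-1/p,\rho]$, and let $m_p:=\max\{p,m_{p-1},\lfloor p\rho_p\rfloor\}$. These integers satisfy the requirements of Section~\ref{sec:minor}, and $g^0,\ldots,g^p$ can be computed in time polynomial in $p$.

The index of every level that has been used is bounded by the length of the input, and only copies of such levels can be nonzero. So all numbers that the algorithm stores are rational and of polynomial length. Every search of the algorithm ranges over items, bins, sets of at most three items, or paths of length at most three. It remains to compute the numbers $n_{ij}$ for the at most two levels that are affected by an operation.

By Lemma~\ref{lem:window}(a), only $\mathcal{O}(W+1)$ columns $i$ are relevant. Since $h_i(G_i)=1$, the threshold $\tau$ of a cell in column $i$ is obtained from $g^0,\ldots,g^i$ by linear interpolation. The number of this cell is $N_j(\tau)+1$ plus the number of columns $i'<i$ that contain a cell with threshold $\tau$. This can be evaluated in time polynomial in $i$ and $j$. The numbers of the cells increase from the bottom to the top of a column, so two binary searches among its $4^j$ cells yield $n_{ij}$.
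\end{proof}

\lemOverflow*
\begin{proof}[Proof of Lemma~\ref{lem:overflow}]
The total size of all items is at most $\OPT$, and in particular $W\le\OPT$. Rounding affects only the at most $32(W+3)+1$ loose items and adds at most $\delta$ to each. So the loads of all bins sum to at most
\[
\OPT+\frac{32W+97}{1024}\le\frac{33}{32}\,\OPT+\frac1{10}.
\]
By~\eqref{eq:filler}, all used bins but one have load above $3/4$. Hence
\[
\ALG\le1+\frac43\left(\frac{33}{32}\,\OPT+\frac1{10}\right)\le\frac{11}8\,\OPT+2 .\qedhere
\]
\end{proof}

\end{document}
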